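\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\E}{\mathsf E_\al}
\newcommand{\F}{\mathsf F_\al}
\newcommand{\bb}{\mathbf b}
\newcommand{\CM}{\overline{\mathcal C_M^-}}
\newcommand{\topdim}{\langle\rho,\la+\mu\rangle}

\begin{document}

\title[Alcove walks, LS galleries and Levi branching by reflections]
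{Alcove walks, LS galleries and Levi branching by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang recently proved that the skeleton map identifies Haines' alcove
walks of maximal dimension with the LS galleries of Gaussent and
Littelmann, and described the resulting crystal operators. We give an
elementary proof that takes place in a single apartment. It rests on one
induction in a finite reflection group, which lifts every positively
folded gallery explicitly to an alcove walk. Bott--Samelson varieties,
MV cycles and braid moves are not needed for this. The same lift gives
short proofs of Wang's parabolic stratification and Levi branching rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G\supset B\supset T$ be a split connected reductive group over a
field $k$, a Borel subgroup and a split maximal torus. We write $W_0$ for
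the Weyl group, $w_0$ for its longest element, $\rho$ for the half-sum of
the positive roots, $\Omega_0$ for the base alcove, and $K=L^+G$ for the
positive loop group. Fix a dominant cocharacter $\mu$, and let
$V_\mu^{\widehat G}$ be the corresponding irreducible representation of
the dual group.

Gaussent and Littelmann \cite{GL05} realized the crystal of
$V_\mu^{\widehat G}$ on a set of folded galleries, the LS galleries. For
singular $\mu$ these consist of faces smaller than alcoves. C.~Schwer
\cite{Sc06} and Haines \cite{Hai24} use alcove walks for every $\mu$. In
particular, Haines attaches to each standard parabolic subgroup $P=MN$ a
set $\mathcal M_\mu^{\De_{I_P}}(\la)$ of walks that computes branching to
$\widehat M$; for $P=B$ it is written $\mathcal M_\mu^{\De_U}(\la)$. He
asked for an explicit comparison with galleries. Wang \cite{Wa26} answered
this with the four theorems below, which we reprove in full.

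Put $\mu^*=-w_0\mu$. Let $W_{\mu^*}\subset W_0$ be its stabilizer and
$W^{\mu^*}$ the set of shortest representatives of $W_0/W_{\mu^*}$. A
walk $\de'$ of Haines first goes minimally from $\Omega_0$ to some
$w\Omega_0$ with $w\in W^{\mu^*}$. We denote the rest of it by $\de$.
Selecting certain faces of $\de$ gives a gallery $\sk(\de)$ of a fixed
type $\ga_\mu$, its skeleton. Let $\Ga_{LS}^+(\la,\ga_\mu)$ be the set of
LS galleries of this type and of weight $\la$. All definitions are
recalled in Section~\ref{sec:galleries}.

\begin{thmx}[Corollary~\ref{cor:bijection}]\label{thm:A}
The rule $\de'\mapsto\sk(\de)$ is a bijection from
$\mathcal M_\mu^{\De_U}(\la)$ onto $\Ga_{LS}^+(\la,\ga_\mu)$.
\end{thmx}

Let $B_\mu^e(\la)$ be the set of walks $\de$ that occur here, and put
$B_\mu^e=\bigsqcup_\la B_\mu^e(\la)$.

\begin{thmx}[Theorem~\ref{thm:crystal} and
Proposition~\ref{prop:formulas}]\label{thm:B}
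For each simple root $\al$ there are operators
$e_\al,f_\al:B_\mu^e\to B_\mu^e\cup\{\mathbf0\}$, computed by explicit
reflections and translations of subwalks. They make $B_\mu^e$ the crystal
of highest weight $\mu$, with $B_\mu^e(\la)$ in weight $\la$, and $\sk$
carries them to the root operators on LS galleries.
\end{thmx}

For $M$-dominant $\la$, put $Z_P(\la)=L^+M\,LN\,t^\la K/K\cap Kt^\mu K/K$.
Let $\mathscr L_M(\la)$ be the set of galleries in
$\Ga_{LS}^+(\la,\ga_\mu)$ that stay in the closed $M$-antidominant chamber
$\CM$. The subgroup $P$ determines an orientation of the walls. For this
orientation, let $\dim_P$ be the dimension of a gallery, and let
$\Ga_P^+(\nu,\ga_\mu)$ be the set of positively folded galleries of weight
$\nu$. Finally, let $S_P(\ga)$ be the set of endpoints of the minimal
galleries in the building whose parabolic retraction is $\ga$.

\begin{thmx}[Theorems~\ref{thm:branching} and~\ref{thm:strata}]
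\label{thm:C}
There is a finite partition
\[
Z_P(\la)=\bigsqcup_{\nu\in W_M\la}\
\bigsqcup_{\ga\in\Ga_P^+(\nu,\ga_\mu)}S_P(\ga),
\]
in which $S_P(\ga)$ is locally closed, geometrically irreducible and of
dimension $\dim_P\ga$. The map $\ga\mapsto\overline{S_P(\ga)}$ is a
bijection from $\mathscr L_M(\la)$ onto the set of irreducible components
of $Z_P(\la)$ of the largest possible dimension $\topdim$. Moreover
$[V_\mu^{\widehat G}:V_\la^{\widehat M}]=\#\mathscr L_M(\la)$.
\end{thmx}

\begin{thmx}[Corollary~\ref{cor:parabolic-walks}]\label{thm:D}
The inverse of the bijection in Theorem~\ref{thm:A} maps
$\mathscr L_M(\la)$ bijectively onto $\mathcal M_\mu^{\De_{I_P}}(\la)$.
Hence all walks in the latter set end at $-\la$.
\end{thmx}

The only earlier proof known to us is that of \cite{Wa26}. There,
Theorem~\ref{thm:A} comes from a morphism between two Bott--Samelson
varieties and from two parametrizations of the MV cycles, those of
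\cite{GL05} and \cite{Hai24}. The formulas for the operators require in
addition root coordinates on the cells, rank-one retractions, and a
geometric analysis of braid moves.

We replace these arguments by Lemma~\ref{lem:local}. A walk is divided
into blocks, each of which turns around one face of its skeleton. The
lemma says that a block has dimension at most the contribution of that
face to the dimension of the skeleton. It also constructs, by reflections,
the unique block with given first alcove and target for which equality
holds. Theorem~\ref{thm:A} follows by summing over the blocks. In fact
every positively folded gallery, LS or not, has a unique lift of maximal
dimension with a given first alcove (Theorem~\ref{thm:lift}). The same
inequality shows that $\sk$ commutes with the root operators.

The one result quoted in the proofs of Theorems~\ref{thm:A}, \ref{thm:B}
and~\ref{thm:D} is the basic theorem on LS galleries
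(Theorem~\ref{thm:GL}), on which \cite{Wa26} also relies.
Theorem~\ref{thm:C} needs the standard facts stated in
Section~\ref{sec:levi}. Its proof uses no torus action and no prior
knowledge of the dimension or the components of $Z_P(\la)$.

Several ideas are taken from earlier work. The skeleton, the auxiliary
sets $B_\mu^v$, the formulas of Proposition~\ref{prop:formulas} with their
bookkeeping at the cuts, and the comparison of orientations inside $\CM$
are Wang's. Reflecting an excursion (Lemma~\ref{lem:excursion}) is the
operator $\widetilde e_\al$ of \cite{GL05}, which Wang adapted to
parabolic subgroups. The branching rule is the gallery form of
Littelmann's rule \cite{Li94}. The existence and uniqueness in
Lemma~\ref{lem:local} translate into a known statement about increasing
saturated Bruhat chains that end in a given coset. Lenart and Shimozono
\cite[Section~4]{LS14} obtain such chains from Deodhar's lifts \cite{De87}
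and Dyer's shellings \cite{Dy93}, in order to compare LS paths with the
alcove model of \cite{LP08}. Our proof does not use these results. It
follows the pattern of the usual recursion for $R$-polynomials; see also
the recursions for shadows in \cite{GS20}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:galleries} contains the definitions and two lemmas on
reflections. The lift is constructed in Section~\ref{sec:bijection}, and
the crystal operators are treated in Section~\ref{sec:operators}.
Section~\ref{sec:levi} deals with parabolic subgroups.

\section{Galleries and alcove walks}\label{sec:galleries}

\subsection{Faces and orientations}

The walls $H_{\beta,n}=\{\beta=n\}$, for positive roots $\beta$ and
$n\in\mathbb Z$, divide $\mathcal A=X_*(T)\otimes\mathbb R$ into
relatively open faces. Minimal faces are called vertices, and a
cocharacter also denotes the vertex that contains it. The type of a face
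is a set $J$ of simple reflections of the affine Weyl group $\Waff$, and
$w_J$ is the longest element of $\langle J\rangle$. A face $F$ is
\emph{at} a face $Q$ if $Q\subset\overline F$. In that case $F^\op$ is the
face at $Q$ whose position relative to every wall through $Q$ is opposite
to that of $F$.

Fix an alcove $\bb$ in the dominant chamber, the \emph{center}. For a wall
$H$, let $H^+$ be the open half-space containing $\bb$, and $H^-$ the
other one. For $F$ at $Q$ put
\[
\ell_Q(F)=\#\{H\supset Q\mid F\subset H^-\}.
\]
Exactly one alcove $C_Q$ at $Q$ has $\ell_Q(C_Q)=0$; for $Q=0$ it is
$\Omega_0$. For faces at $Q$, write $E\le F$ if $F$ is obtained from $E$
by a possibly empty sequence of reflections in walls $H\supset Q$, each of
which moves the current face from $H^+$ to $H^-$.

The center attached to $P=MN$ is $\De_{I_P}=\Omega_0+\zeta$, where the
cocharacter $\zeta$ vanishes on the roots of $M$ and is very large on the
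roots of $N$. Our galleries stay in a fixed bounded set, so we may take
$H_{\beta,n}^+=\{\beta>n\}$ for all roots $\beta$ of $N$. For $P=B$ the
center is written $\De_U$, and we speak of the \emph{Borel orientation}.

An element $g\in\Waff$ \emph{respects} $H$ if $g(H^+)=(gH)^+$. If $g$
respects all walls through $Q$, it transports $\ell_Q$ and $\le$ from $Q$
to $gQ$. We use three standard instances.
\begin{enumerate}
\item[(R1)] The reflection in a wall $H\supset Q$ of $C_Q$ respects all
other walls through $Q$.
\item[(R2)] The reflection in a wall of $\bb$ respects all other walls.
\item[(R3)] In the Borel orientation, translations respect all walls. For
simple $\al$, the reflection $s_{\al,n}$ in $H_{\al,n}$ respects all walls
not parallel to $H_{\al,n}$.
\end{enumerate}

\subsection{Galleries, walks and skeletons}

A \emph{gallery} is a sequence of small and large faces
\[
\ga=(\Ga_0',\Ga_0,\Ga_1',\dots,\Ga_r,\Ga_{r+1}')
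\]
in which $\Ga_i$ is at $\Ga_i'$ and at $\Ga_{i+1}'$. We require that
$\Ga_0'=0$, that $\Ga_{r+1}'$ is a vertex, and that the other small faces
have codimension one in their neighbors. The \emph{type} of $\ga$ is the
sequence of types of its faces. The gallery is \emph{positively folded} if
$\Ga_{i-1}^\op\le\Ga_i$ at $\Ga_i'$ for $1\le i\le r$. Its
\emph{dimension} is
\[
\dim\ga=\sum_{i=0}^r\ell_{\Ga_i'}(\Ga_i).
\]

A \emph{walk} is a gallery $\de=(\De_0',\De_0,\dots,\De_p,\De_{p+1}')$
whose large faces are alcoves. Its $i$th step, from $\De_{i-1}$ to
$\De_i$, is an \emph{$H$-step} if the panel $\De_i'$ lies in $H$. There
are four \emph{kinds} of $H$-steps:
\[
\begin{array}{ll}
H^+\to H^-\ \text{(positive crossing)},\qquad&
H^-\to H^-\ \text{(positive fold)},\\
H^-\to H^+\ \text{(negative crossing)},&
H^+\to H^+\ \text{(negative fold)}.
\end{array}
\]
The first two contribute $1$ to the dimension and the others contribute
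$0$. A walk is positively folded exactly when it has no negative fold. A
minimal walk meets each wall from the side of its first alcove. Looking at
a first fold, we get:
\begin{equation}\label{eq:unfolded}
\parbox{0.82\textwidth}{A positively folded sequence of steps at $Q$ that
starts at $C_Q$, and whose type is a reduced word, consists of positive
crossings.}
\end{equation}

As in \cite[Section~4]{GL05} and \cite[Section~3.1]{Wa26}, fix a minimal
gallery $\ga_\mu=(\Upsilon_0',\Upsilon_0,\dots,\Upsilon_{r+1}')$ from $0$
to $\mu^*$. Thus the $\Upsilon_i$ are open in the intersection of the
walls through both $0$ and $\mu^*$, and the sets
$\mathcal H_i=\{H\mid\Upsilon_i'\subset H,\ \Upsilon_i\not\subset H\}$
partition the set of walls $H_{\beta,n}$ with
$0\le n<\langle\beta,\mu^*\rangle$. In particular $\Upsilon_0$ is the face
of $\Omega_0$ at $0$ with stabilizer $W_{\mu^*}$, and
$\Upsilon_i=\Upsilon_{i-1}^\op$ at $\Upsilon_i'$.

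Let $J_i\subset J_i'$ be the types of $\Upsilon_i$ and $\Upsilon_i'$. For
$1\le i\le r$ choose a reduced word for $w_{J_i'}w_{J_i}$, and concatenate
these words. The unfolded walk $\de_\mu$ of this type from $\Omega_0$
crosses the walls in $\mathcal H_1,\dots,\mathcal H_r$ in turn and ends at
$\mu^*$. So the concatenated word is reduced. A gallery of type $\ga_\mu$
or $\de_\mu$ ends at $-\la$ for a unique $\la$ congruent to $\mu$ modulo
the coroot lattice. We call $\la$ its \emph{weight}. For all other $\la$
the sets in Theorems~\ref{thm:A}--\ref{thm:D} are empty and the
multiplicity is zero, so we ignore them.

\begin{dfn}
A walk $\de$ of type $\de_\mu$ is divided into $r$ \emph{blocks}, one for
each chosen word. Its \emph{skeleton} $\sk(\de)$ is the following gallery
of type $\ga_\mu$ with the same end vertices. The face $\Ga_0$ is the face
of $\De_0$ of type $J_0$. For $1\le i\le r$, the face $\Ga_i'$ is the face
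of type $J_i'$ common to all alcoves and panels of the $i$th block, and
$\Ga_i$ is the face of type $J_i$ of the last alcove of that block.
\end{dfn}

We always write the first alcove of a walk as $wv\Omega_0$, with
$w\in W^{\mu^*}$ and $v\in W_{\mu^*}$, and we call $v$ the
\emph{stabilizer factor}. Then $\Ga_0=w\Upsilon_0$, and
\begin{equation}\label{eq:initial}
\ell_0(\De_0)=\ell(w)+\ell(v)=\ell_0(\Ga_0)+\ell(v).
\end{equation}

Haines' walks \cite[Section~5]{Hai24} start at $\Omega_0$. With the
choices of \cite{Wa26}, their type is a fixed reduced word for some
$w\in W^{\mu^*}$, followed by the type of $\de_\mu$. The set
$\mathcal M_\mu^{\De_{I_P}}(\la)$ consists of those that end in $-W_M\la$
and, for the center $\De_{I_P}$, are positively folded of dimension
$\topdim$. By \eqref{eq:unfolded}, the first $\ell(w)$ steps are positive
crossings leading to $w\Omega_0$. By \eqref{eq:initial}, deleting them
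does not change the dimension. Hence $\de'\mapsto\de$ identifies
\begin{equation}\label{eq:haines}
\mathcal M_\mu^{\De_{I_P}}(\la)=
\left\{\parbox{0.62\textwidth}{\centering positively folded walks of type
$\de_\mu$ with stabilizer factor $e$, weight in $W_M\la$ and dimension
$\topdim$}\right\}.
\end{equation}

\subsection{Root operators}

Let $\al$ be a simple root. Write $H_n=H_{\al,n}$, and say that a face in
$H_n$ has \emph{level} $n$. Let $\ga$ have type $\ga_\mu$ or $\de_\mu$.
Between two consecutive small faces that have a level, $\ga$ stays in one
wall $H_n$ or in one strip $\{n<\al<n+1\}$. Consecutive levels therefore
differ by at most one. Let $h=h_\al(\ga)$ be the largest level of a small
face.

If $h=0$, put $\E\ga=\mathbf0$. Otherwise let $\Ga_d'$ be the first small
face of level $h$, and $\Ga_c'$ the last one of level $h-1$ before it. If
the endpoint has level $h$, put $\F\ga=\mathbf0$. Otherwise let $\Ga_c'$
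be the last small face of level $h$, and $\Ga_d'$ the first one of level
$h-1$ after it. With the respective \emph{cuts} $c<d$, the operators
transform the large faces $\Ga_i$ as follows:
\begin{equation}\label{eq:operators}
\begin{array}{c|ccc}
&i<c&c\le i<d&i\ge d\\ \hline
\E&\mathrm{id}&s_{\al,h-1}&\text{translation by }-\al^\vee\\
\F&\mathrm{id}&s_{\al,h}&\text{translation by }\al^\vee
\end{array}
\end{equation}
The two maps that meet at a cut agree on the wall $H_n$ containing that
cut. So the result is a gallery of the same type. The faces strictly
between the cuts lie in $\{h-1<\al<h\}$.

The next statement is that of \cite{GL05} after the substitution
$x\mapsto-x$ in $\mathcal A$.

\begin{thm}[{\cite[Theorem~A and Sections~5--6]{GL05}}]\label{thm:GL}
In the Borel orientation, a positively folded gallery of type $\ga_\mu$
and weight $\la$ has dimension at most $\topdim$. Those attaining the
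bound are called LS galleries. With the operators $\E$ and $\F$, they form
the crystal of $V_\mu^{\widehat G}$.
\end{thm}

\subsection{Combinatorial lemmas}

The first lemma is the lifting property of the Bruhat order.

\begin{lem}\label{lem:order}
Suppose that the reflection $\sigma$ in $H\supset Q$ respects all other
walls through $Q$. For $F$ at $Q$, let $F^\pm$ be the one of $F,\sigma F$
that lies in $\overline{H^\pm}$. Then $F^+\le F\le F^-$, and
$\ell_Q(F^-)=\ell_Q(F^+)+1$ unless $F\subset H$. Moreover, $E\le F$
implies $E^+\le F^+$ and $E^-\le F^-$.
\end{lem}

\begin{proof}
Only the last assertion needs an argument, and we may assume that $F$ is
obtained from $E$ by one reflection. If this is $\sigma$, then
$E^\pm=F^\pm$. Otherwise $\sigma E\le\sigma F$ as well. Hence $E$ and
$\sigma E$ are both $\le F^-$, while $F$ and $\sigma F$ are both
$\ge E^+$.
\end{proof}

\begin{lem}\label{lem:excursion}
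Let $\ga$ be a positively folded gallery of any type, and let $\sigma$ be
the reflection in a wall $H$ with $\Ga_a'\subset H$ and
$\Ga_a\subset H^+$. Let $\Ga_z'$ be the next small face in $H$, or the
endpoint if there is none. Suppose that $\sigma$ respects every wall other
than $H$ through any of $\Ga_a',\dots,\Ga_{z-1}'$. Then applying $\sigma$
to the faces from $\Ga_a'$ to $\Ga_z'$ gives a positively folded gallery
of the same type and of dimension $\dim\ga+1$.
\end{lem}

\begin{proof}
For $a<i<z$, the folding condition and the contribution to the dimension
are transported by $\sigma$. At $a$ we have $\Ga_a\le\sigma\Ga_a$, so the
condition persists, and the contribution grows by one. Suppose that
$\Ga_z'$ is not the endpoint. The contribution at $z$ is unchanged. Since
$\Ga_{z-1}\subset H^+$, we have $\Ga_{z-1}^\op\subset H^-$ at $\Ga_z'$,
and so $(\sigma\Ga_{z-1})^\op=\sigma(\Ga_{z-1}^\op)\le\Ga_{z-1}^\op
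\le\Ga_z$.
\end{proof}

\section{The skeleton bijection}\label{sec:bijection}

\subsection{One block}

Fix a face $Q$ of type $J'$, a subset $J\subset J'$, and a reduced word
for $w_{J'}w_J$. A \emph{block} is a sequence of steps of this type among
the alcoves at $Q$. Its \emph{dimension} is the number of its positive
crossings and positive folds. Its \emph{target} is the face of type $J$ of
its last alcove. The target of the unfolded block from an alcove $C$ is
the face of type $J$ of $C^\op$, which we denote by $E(C)$.

\begin{lem}\label{lem:local}
Let $C$ be an alcove and $F$ a face of type $J$, both at $Q$.
\begin{enumerate}
\item If $\xi$ is a positively folded block from $C$ with target $F$, then
$E(C)\le F$ and $\dim\xi\le\ell_Q(F)$.
\item If $E(C)\le F$, then exactly one such block has dimension
$\ell_Q(F)$.
\end{enumerate}
\end{lem}

We call the block in (2) \emph{maximal} and denote it by $\Lambda(C,F)$.

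\begin{proof}
We use induction on $\ell_Q(C)$. Let $C=C_Q$. By \eqref{eq:unfolded}, only
the unfolded block is positively folded. Its dimension $\ell(w_{J'}w_J)$
is the number of walls through $Q$ that do not contain $E(C)$. The face
$E(C)$ is on the negative side of all these walls. So this number is
$\ell_Q(E(C))$, and $E(C)\le F$ holds only for $F=E(C)$.

If $C\ne C_Q$, choose a wall $H\supset Q$ of $C_Q$ with $C\subset H^-$. By
(R1), Lemma~\ref{lem:order} applies to its reflection $\sigma$. In
particular the induction hypothesis applies to $\sigma C$. Since
$C^\op\subset H^+$, we have $E(C)=E(\sigma C)^+$ and $E(\sigma C)=E(C)^-$.
Therefore
\begin{equation}\label{eq:equivalence}
E(C)\le F\quad\Longleftrightarrow\quad E(\sigma C)\le F^-.
\end{equation}
Put $\epsilon=\ell_Q(F^-)-\ell_Q(F)$. This is $1$ if $F\subset H^+$ and
$0$ otherwise.

The $H$-steps cut a block $\xi$ into \emph{pieces}, each on one side of
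$H$. Reflecting some of the pieces by $\sigma$ gives another block, and
only $H$-steps can change their kind. Let $\xi^-$ be the block obtained by
moving all pieces to $H^-$. All its $H$-steps are positive folds.

\emph{The inequality.} Let $\xi$ be as in (1), and let $n$ be the number
of its pieces in $H^+$. The first piece is in $H^-$, so
$\dim\xi^-=\dim\xi+n$. If $\epsilon=1$, the last piece is in $H^+$; thus
$n\ge\epsilon$. Reflect the first piece of $\xi^-$, which turns the first
$H$-step, if there is one, into a positive crossing. The result $\xi'$ is
a positively folded block from $\sigma C$, with $\dim\xi'=\dim\xi^-$ and
with target $F'\in\{F,\sigma F\}$. By induction,
$E(\sigma C)\le F'\le F^-$ and
\begin{equation}\label{eq:chain}
\dim\xi+\epsilon\le\dim\xi+n=\dim\xi'\le\ell_Q(F')\le\ell_Q(F^-)
=\ell_Q(F)+\epsilon.
\end{equation}
Together with \eqref{eq:equivalence}, this proves (1).

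\emph{Uniqueness.} If $\dim\xi=\ell_Q(F)$, then equality holds throughout
\eqref{eq:chain}. Hence $\xi'=\Lambda(\sigma C,F^-)$, which determines
$\xi^-=(\xi')^-$. Also $n=\epsilon$. So $\xi=\xi^-$ if $\epsilon=0$, and
$\xi$ is $\xi^-$ with its last piece reflected if $\epsilon=1$.

\emph{Existence.} If $E(C)\le F$, then $\Lambda(\sigma C,F^-)$ exists by
\eqref{eq:equivalence}. The block $\eta=\Lambda(\sigma C,F^-)^-$ is
positively folded, starts at $C$, has target $F^-$, and has dimension at
least $\ell_Q(F^-)$. If $\epsilon=0$, take $\eta$. If $\epsilon=1$, then
$\Lambda(\sigma C,F^-)$ goes from $H^+$ to $H^-$, so $\eta$ has an
$H$-step. Reflect the last piece of $\eta$. This turns one positive fold
into a negative crossing and changes the target to $F$. In both cases the
dimension is at least $\ell_Q(F)$, and (1) gives equality.
\end{proof}

The proof is an algorithm. Starting from the unfolded block at $C_Q$, one
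applies $\ell_Q(C)$ times the rule
\begin{equation}\label{eq:recursion}
\Lambda(C,F)=\Lambda(\sigma C,F^-)^-,\quad
\text{with the last piece reflected if }F\subset H^+.
\end{equation}

\begin{ex}
Let the walls through $Q$ form a system of type $B_2$. Let $a,b$ be the
reflections in the two walls of $C_Q$ through $Q$, and write $x$ for the
alcove $xC_Q$. Take the word $bab$, the alcove $C=bab$, and the face $F$
common to $bab$ and $baba$. Applying \eqref{eq:recursion} with
$\sigma=b,a,b$ gives
\[
(e,b,ba,bab)\mapsto(b,b,ba,bab)\mapsto(ab,ab,aba,abab)
\mapsto(bab,bab,baba,baba).
\]
So $\Lambda(C,F)$ consists of a fold, a crossing and a fold. This is the
maximal lift found in \cite[Remark~5.4]{Wa26}.
\end{ex}

\subsection{Lifting a gallery}

\begin{thm}\label{thm:lift}
Fix any center in the dominant chamber, and let $v\in W_{\mu^*}$.
\begin{enumerate}
\item Let $\de$ be a positively folded walk of type $\de_\mu$ with
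stabilizer factor $v$. Then $\sk(\de)$ is positively folded and
\[
\dim\de\le\dim\sk(\de)+\ell(v),
\]
with equality if and only if all blocks of $\de$ are maximal.
\item Every positively folded gallery $\ga$ of type $\ga_\mu$ is the
skeleton of exactly one such walk $L_v(\ga)$ for which equality holds.
\end{enumerate}
\end{thm}

\begin{proof}
In a gallery of type $\ga_\mu$, the pair $(\Ga_{i-1},\Ga_i')$ is
$\Waff$-conjugate to $(\Upsilon_{i-1},\Upsilon_i')$. Hence
$\Ga_{i-1}^\op$ has type $J_i$, and $E(C)=\Ga_{i-1}^\op$ for every alcove
$C$ at $\Ga_{i-1}$. The condition $E(C)\le\Ga_i$ is therefore the folding
condition at $\Ga_i'$. Now (1) follows by applying
Lemma~\ref{lem:local}(1) to each block and adding \eqref{eq:initial}.

In (2), the first alcove must be $wv\Omega_0$, where $\Ga_0=w\Upsilon_0$.
Suppose that the first $i-1$ blocks have been found, ending in an alcove
$C$ at $\Ga_{i-1}$. By Lemma~\ref{lem:local}(2), there is exactly one
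choice for the next block, namely $\Lambda(C,\Ga_i)$.
\end{proof}

For the Borel orientation, let $B_\mu^v(\la)$ be the set of positively
folded walks of type $\de_\mu$ with stabilizer factor $v$, weight $\la$
and dimension $\topdim+\ell(v)$. Put $B_\mu^v=\bigsqcup_\la B_\mu^v(\la)$.

\begin{cor}\label{cor:bijection}
The map $\sk:B_\mu^v(\la)\to\Ga_{LS}^+(\la,\ga_\mu)$ is a bijection with
inverse $L_v$.
\end{cor}

\begin{proof}
Let $\de$ be positively folded, with stabilizer factor $v$ and weight
$\la$. Theorems~\ref{thm:lift} and~\ref{thm:GL} give
\begin{equation}\label{eq:bound}
\dim\de\le\dim\sk(\de)+\ell(v)\le\topdim+\ell(v).
\end{equation}
Both are equalities exactly when $\de=L_v(\ga)$ for an LS gallery $\ga$.
\end{proof}

By \eqref{eq:haines}, the case $v=e$ is Theorem~\ref{thm:A}.

\section{Raising and lowering operators}\label{sec:operators}

In this section we use the Borel orientation. We fix a simple root $\al$
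and write $H_n=H_{\al,n}$, so that $H_n^+=\{\al>n\}$.

\subsection{Root operators and the skeleton}

\begin{lem}\label{lem:no-return}
Consider an LS gallery or a walk in $B_\mu^v$. Suppose that its $a$th
small face lies in $H_n$ and its $a$th large face lies in $H_n^+$. In the
case of a walk, assume $a>0$. Then the next small face that has a level
has level $n+1$. In particular, an LS gallery $\ga$ has $h_\al(\ga)=0$ if
and only if it lies in $\{\al\le0\}$.
\end{lem}

\begin{proof}
That small face exists because the endpoint has a level, and its level is
$n$ or $n+1$. If it were $n$, then Lemma~\ref{lem:excursion} would apply
by (R3). It would increase the dimension without changing the weight or,
for a walk, the first alcove. This contradicts Theorem~\ref{thm:GL} or
\eqref{eq:bound}. For the last assertion, consider the first large face in
$H_0^+$.
\end{proof}

A \emph{visit} of $\ga$ at level $n$ is a maximal string
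$\Ga_a',\Ga_a,\dots,\Ga_z'$ of consecutive faces in $H_n$, where $a\le z$.
Let $\ga=\sk(\de)$. If a panel in the $i$th block of $\de$ lies in $H_n$,
then so does $\Ga_i'$, and we say that the panel \emph{belongs} to the
visit containing $\Ga_i'$. The end vertices of $\de$ belong to the first
and last visits.

\begin{prop}\label{prop:commute}
Let $\de\in B_\mu^v$ and $\ga=\sk(\de)$. Then $h_\al(\de)=h_\al(\ga)$,
and each cut of $\de$ belongs to the visit containing the corresponding
cut of $\ga$. Moreover, with $\sk(\mathbf0)=\mathbf0$,
\[
\sk(\E\de)=\E\ga,\qquad\sk(\F\de)=\F\ga.
\]
\end{prop}

\begin{proof}
Call a visit \emph{missed} if no small face of $\de$ belongs to it. We
claim that the visits just before and just after a missed visit at level
$n$ have level $n+1$.

Let $\Ga_a',\dots,\Ga_z'$ be such a visit. Then $1\le a\le z\le r$, and
the blocks $a,\dots,z$ have no $H_n$-step. So they lie on one side of
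$H_n$, and $\Ga_{a-1}$ and $\Ga_z$ lie strictly on that side. Suppose that
this side is $H_n^-$. By (R3), reflecting the whole $z$th block in $H_n$
gives a positively folded block of the same dimension. This dimension is
$\ell_{\Ga_z'}(\Ga_z)$, since the blocks of $\de$ are maximal. But the new
target has a smaller value of $\ell_{\Ga_z'}$, which contradicts
Lemma~\ref{lem:local}(1). Hence $\Ga_{a-1},\Ga_z\subset H_n^+$. The
neighboring visits thus have level $n$ or $n+1$, and
Lemma~\ref{lem:no-return} excludes $n$. This proves the claim.

Put $h=h_\al(\ga)$. By the claim, no visit at level $h$ is missed, so
$h_\al(\de)=h$. Each operator therefore vanishes on $\de$ exactly when it
vanishes on $\ga$. The visit just before the first one at level $h$ has
level $h-1$ and is not preceded by a visit at level $h$. So it is not
missed. The same holds for the visit just after the last one at level $h$.
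This proves the assertion about the cuts.

The skeleton of $\E\de$ or $\F\de$ is consequently obtained from $\ga$ by
\eqref{eq:operators}, except that each cut may have moved within its
visit. This does not affect the result, because the two maps meeting at a
cut agree on the wall of the visit.
\end{proof}

For a walk $\xi$ with positively folded skeleton, put
$T_v\xi=L_v(\sk(\xi))$. It is computed block by block with
\eqref{eq:recursion}. Put also $T_v\mathbf0=\mathbf0$.

\begin{thm}\label{thm:crystal}
The operators $e_\al=T_v\E$ and $f_\al=T_v\F$ make $B_\mu^v$ the crystal
of $V_\mu^{\widehat G}$, and $\sk$ is an isomorphism onto the crystal of
LS galleries.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:commute}, $e_\al=L_v\circ\E\circ\sk$ and
$f_\al=L_v\circ\F\circ\sk$. Apply Corollary~\ref{cor:bijection} and
Theorem~\ref{thm:GL}.
\end{proof}

The case $v=e$ is Theorem~\ref{thm:B}.

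\subsection{Explicit folding formulas}

We now recover the finer description in \cite[Section~6.3]{Wa26}, which
says when the correction $T_v$ can be omitted. Let $\de\in B_\mu^v$ have
first alcove $wv\Omega_0$ and skeleton $\ga$. Suppose that the operator
under consideration is nonzero on $\de$, with cuts $c<d$. Raising is
\emph{exceptional} if $c=0$ and $\Ga_0\subset H_0$. Lowering is
\emph{exceptional} if $c>0$ and step $c$ is a positive crossing. For a
walk $\xi$ with an $H_0$-step, let $R\xi$ be obtained by applying $s_\al$
to the alcoves before the first such step.

\begin{prop}\label{prop:formulas}
Outside the exceptional cases, $e_\al\de=\E\de$ and $f_\al\de=\F\de$. In
the exceptional cases, $s_\al wv=wv^+$ with $v^+\in W_{\mu^*}$ and
$\ell(v^+)=\ell(v)+1$, and respectively
\[
e_\al\de=R\,\E\,T_{v^+}\de,\qquad f_\al\de=T_v\,\F\,R\de.
\]
\end{prop}

\begin{proof}
By (R3), only steps at the cuts change their kind. If $c=0$, the first
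alcove becomes $s_\al wv\Omega_0$. Its stabilizer factor is still $v$ when
$\Ga_0\not\subset H_0$, because then $s_\al w\in W^{\mu^*}$. When
$\Ga_0\subset H_0$, we have $s_\al wv\in wW_{\mu^*}$.

\emph{The ordinary cases.} By Proposition~\ref{prop:commute} and
Corollary~\ref{cor:bijection}, it suffices to show that $\E\de$,
respectively $\F\de$, lies in $B_\mu^v$. Recall that
$\De_c,\dots,\De_{d-1}$ lie between $H_{h-1}$ and $H_h$.

For $\E$, step $d$ (if $d\le p$) is a positive fold by
Lemma~\ref{lem:no-return}, and it becomes a positive crossing. If $c>0$,
step $c$ is a negative crossing and becomes a positive fold. If $c=0$,
then $\ell_0(\De_0)$ grows by one. So $\E\de$ is positively folded of
dimension $\dim\de+1$, with stabilizer factor $v$. Since
$\langle\rho,\al^\vee\rangle=1$, it lies in $B_\mu^v$.

For $\F$, step $d$ (if $d\le p$) is a positive crossing and becomes a
positive fold. If $c>0$, step $c$ is a positive fold and becomes a
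negative crossing. If $c=0$, then $\ell_0(\De_0)$ drops by one. So $\F\de$
is positively folded of dimension $\dim\de-1$. Its stabilizer factor is
$v$ or has smaller length, and \eqref{eq:bound} excludes the latter.

\emph{The exceptional cases.} We use the following observation. Let
$\xi\in B_\mu^u$ for some $u$. Suppose that its first $H_0$-step ends in
$H_0^-$ and belongs to the first visit of $\sk(\xi)$. Then $R$ does not
change the skeleton, since $s_\al$ fixes that visit. It exchanges a
positive crossing and a positive fold at this step. Every earlier panel
has a face in $H_0$ without lying in $H_0$, so it has no level, and its
step keeps its kind. All blocks therefore stay maximal, and $R\xi$ is the
lift of $\sk(\xi)$ that starts at the reflected first alcove.

For raising, $c=0$ gives $h=1$ and $\De_0\subset H_0^+$, whence the
assertion about $v^+$. The walk $\widehat\de=T_{v^+}\de$ starts in
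$H_0^-$, so its first cut $\widehat c$ is positive. By the ordinary case,
$\xi=\E\widehat\de$ equals $L_{v^+}(\E\ga)$ and has a positive fold in
$H_0$ at $\widehat c$. By Proposition~\ref{prop:commute}, $\widehat c$
belongs to the same visit of $\ga$ as $c=0$, namely the first. Before step
$\widehat c$, the walks $\xi$ and $\widehat\de$ agree, and their
$H_0$-steps end in $H_0^-$ by Lemma~\ref{lem:no-return}. The observation
applies and gives $R\xi=L_v(\E\ga)=e_\al\de$.

For lowering, $\De_{c-1}\subset H_h^+$. The last small face $\De_a'$ with
$a<c$ that has a level thus has level $h$, and $\De_a\subset H_h^+$.
Lemma~\ref{lem:no-return} forces $a=0$, so $h=0$. Hence step $c$ is the
first $H_0$-step, and $\De_0,\dots,\De_{c-1}\subset H_0^+$. By the same
lemma $\ga\subset\{\al\le0\}$, so the faces of $\ga$ taken from these
alcoves lie in $H_0$. This gives the assertion about $v^+$, and the
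observation gives $R\de=L_{v^+}(\ga)$. By Proposition~\ref{prop:commute},
$T_v\F R\de=L_v(\F\ga)=f_\al\de$.
\end{proof}

\section{A Levi branching rule}\label{sec:levi}

Fix $P=MN$ and an $M$-dominant $\la$. Put
$\mathscr G_P(\la)=\bigsqcup_{\nu\in W_M\la}\Ga_P^+(\nu,\ga_\mu)$, where
folding refers to the center $\bb=\De_{I_P}$.

\subsection{Comparison with LS galleries and with Haines' walks}

We first note that
\begin{equation}\label{eq:same}
\text{$\De_{I_P}$ and $\De_U$ give the same orientation to every wall that
meets $\CM$.}
\end{equation}
For the roots of $N$ this holds by the choice of $\zeta$. If $\beta$ is a
positive root of $M$ and $H_{\beta,n}$ meets $\CM$, then $n\le0$, while
$\beta>0$ on both centers.

\begin{thm}\label{thm:branching}
Every $\ga\in\mathscr G_P(\la)$ has $\dim_P\ga\le\topdim$, and the
galleries attaining this bound are exactly those of $\mathscr L_M(\la)$.
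Their number is $[V_\mu^{\widehat G}:V_\la^{\widehat M}]$.
\end{thm}

\begin{proof}
Let $\ga$ maximize $\dim_P$ on the finite set $\mathscr G_P(\la)$, if that
set is nonempty. For a simple root $\al$ of $M$, the wall $H_{\al,0}$ is a
wall of $\bb$. If $\ga$ entered $\{\al>0\}$, then (R2) and
Lemma~\ref{lem:excursion} would give an element of $\mathscr G_P(\la)$ of
larger dimension. Hence $\ga\subset\CM$. Its weight is then $M$-dominant,
so it equals $\la$. By \eqref{eq:same}, positive folding and dimension
inside $\CM$ are the same for the two centers. The first sentence now
follows from Theorem~\ref{thm:GL}.

Keeping only the simple roots of $M$ turns the crystal of a representation
into the crystal of its restriction to $\widehat M$
\cite[Section~4]{Ka95}. So the multiplicity is the number of LS galleries
of weight $\la$ with $h_\al=0$ for all simple roots $\al$ of $M$. By
Lemma~\ref{lem:no-return}, these are the LS galleries of weight $\la$ in
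$\CM$.
\end{proof}

\begin{cor}\label{cor:parabolic-walks}
Under \eqref{eq:haines}, the Borel lift $L_e$ is a bijection from
$\mathscr L_M(\la)$ onto $\mathcal M_\mu^{\De_{I_P}}(\la)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:lift} with the center $\De_{I_P}$. By
Theorem~\ref{thm:branching}, the walks in \eqref{eq:haines} are exactly
the lifts $L_e(\ga)$ for this center, with $\ga\in\mathscr L_M(\la)$. The
lift depends only on the orientation of the walls through the small faces
of $\ga$. By \eqref{eq:same}, it is the Borel lift.
\end{proof}

This is Theorem~\ref{thm:D}.

\subsection{Parabolic retraction strata}

Let $\mathcal B$ be the building of $G$ over $\bar k((t))$. Its faces of a
given type are the $\bar k$-points of a connected partial affine flag
variety. The component of the affine Grassmannian containing $t^\mu K$ is
the variety of vertices of the same type as $\mu^*$, and $t^\nu K$
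corresponds to $-\nu$. All varieties below are reduced and defined over
$k$. We use three standard facts.

\begin{enumerate}
\item[(G1)] The galleries of type $\ga_\mu$ in $\mathcal B$ form a closed
subvariety $X$ of a product of flag varieties. The $K$-equivariant
endpoint map $g:X\to\overline{Kt^\mu K/K}$ is an isomorphism over the open
orbit $Kt^\mu K/K$; see \cite[Section~7]{GL05} and \cite{Ri13}. The
preimage $X^\circ=K\ga_\mu$ of this orbit is the open set of minimal
galleries.
\item[(G2)] The fibers of the retraction $\rho_\bb:\mathcal B\to\mathcal A$
centered at $\bb$ are the orbits of the Iwahori subgroup $I_\bb$. On a
given bounded set, and for $\zeta$ large, $\rho_\bb$ agrees with the
parabolic retraction. The fibers of the latter are the orbits of
$I_P=I_M\,LN$, where $I_M$ is the standard Iwahori subgroup of $LM$
\cite[Lemma~5.3]{Hai24}.
\item[(G3)] If $F\subset\mathcal A$ is at $Q$, then $I_\bb F\to I_\bb Q$
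is a trivial bundle with fiber $\mathbb A^{\ell_Q(F)}$.
\end{enumerate}
The last fact is the usual description of Bruhat cells. Take $\bb$ as base
alcove, and let $x$ and $xy$ be the shortest elements of $\Waff$
representing $Q$ and $F$. Then $\ell(xy)=\ell(x)+\ell(y)$ and
$\ell(y)=\ell_Q(F)$. In root group coordinates, the map forgets the last
$\ell(y)$ coordinates.

For a gallery $\ga$ of type $\ga_\mu$ in $\mathcal A$, let
$\Sigma(\ga)\subset X$ consist of the galleries that $\rho_\bb$ maps to
$\ga$. By definition $S_P(\ga)=g(\Sigma(\ga)\cap X^\circ)$.

\begin{thm}\label{thm:strata}
The set $S_P(\ga)$ is nonempty if and only if $\ga$ is positively folded
for $\De_{I_P}$. It is then locally closed, geometrically irreducible and
of dimension $\dim_P\ga$. The $S_P(\ga)$ with $\ga\in\mathscr G_P(\la)$
partition $Z_P(\la)$. Taking closures identifies those with
$\ga\in\mathscr L_M(\la)$ with the irreducible components of dimension
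$\topdim$.
\end{thm}

\begin{proof}
By (G2), $\Sigma(\ga)$ is the locally closed subvariety
\[
\{0\}\times_{I_\bb\Ga_0'}I_\bb\Ga_0\times_{I_\bb\Ga_1'}I_\bb\Ga_1
\times\dots\times_{I_\bb\Ga_r'}I_\bb\Ga_r
\]
of $X$. By (G3), it is an affine space of dimension $\dim_P\ga$. By (G1),
$S_P(\ga)$ is locally closed and isomorphic to an open subset of this
space.

To decide when it is nonempty we unfold walks, as in \cite{PRS09,Hai24}.
The type of $\de_\mu$ is reduced, so the walks of this type in
$\mathcal B$ without folds form the single orbit $K\de_\mu$. Their
skeletons form $K\ga_\mu=X^\circ$. Consider a panel of $\mathcal B$ that
retracts into a wall $H$. By (G3), one alcove at this panel retracts into
$H^+$, and infinitely many retract into $H^-$. Proceeding step by step, we
see that a walk in $\mathcal A$ is the retraction of a walk without folds
exactly when it has no negative fold. Since $\rho_\bb$ commutes with
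$\sk$, the set $\rho_\bb(X^\circ)$ consists of the skeletons of the
positively folded walks. By Theorem~\ref{thm:lift}, these are exactly the
positively folded galleries.

The Iwahori orbit decomposition for $M$ gives
$L^+M\,LN\,t^\la K/K=\bigsqcup_{\nu\in W_M\la}I_Pt^\nu K/K$. By (G2),
$Z_P(\la)$ is therefore the set of points of $Kt^\mu K/K$ that retract
into $-W_M\la$. With (G1), this gives the partition. By
Theorem~\ref{thm:branching}, all strata have dimension at most $\topdim$,
with equality exactly for $\ga\in\mathscr L_M(\la)$. The strata are
irreducible and finite in number, so the components of that dimension are
the closures of these strata. Distinct strata have distinct closures,
because each is open and dense in its closure.
\end{proof}

Theorems~\ref{thm:branching} and~\ref{thm:strata} together give
Theorem~\ref{thm:C}.

\end{document}
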